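\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Sp}{\mathsf{Sp}^{\Sigma}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Modl}{\mathsf{Mod}^{l}}
\newcommand{\Modr}{\mathsf{Mod}^{r}}
\newcommand{\co}{\circ_{\O}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\ppo}{\mathbin{\square^{\circ_{\O}}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}

\title{Operadic constructions in positive symmetric spectra,\\ one simplicial degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

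\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pereira's pushout product theorem for the relative composition product $\co$ of right and left modules over an arbitrary operad $\O$ in symmetric spectra. The proof uses no filtration of pushouts of modules and no equivariant cofibrancy theory for smash powers.

It rests on the fact that a cellular left module is free in each simplicial degree. This settles the claims about cofibrations by inspection. It also provides, separately in each degree, a contraction of a bar resolution, and so reduces the claim about weak equivalences to the case of free modules.
\end{abstract}

\tableofcontents

\section{Introduction}

Many constructions on algebras and left modules over an operad $\O$ have the form $N\co(-)$ for a right $\O$-module $N$. Examples are the forgetful functor, extension along a map of operads, and indecomposables. To use them in homotopy theory one has to know how $\co$ treats cofibrations and weak equivalences.

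The obstacle is that cofibrant left modules are built by pushouts, and $N\co(-)$ does not preserve these. The established remedy is to filter each pushout, to express the filtration stages through iterated pushout products, and to control the symmetric group actions on the latter.

The goal of this paper is to show that for symmetric spectra of simplicial sets none of this is needed. Once a simplicial degree is fixed, the pushouts in question are coproducts with free modules, and $\co$ can be written down explicitly.

\subsection{Main results}

Positive model structures appeared in \cite{MMSS} and were used to study commutative ring spectra in \cite{Sh04}, and algebras and modules over operads in \cite{EM06}, \cite{Ha09}, \cite{HH13}. Pereira unified and strengthened many of these results in the following theorem \cite[Thm.~1.1]{Pe}. Here $\Sym$ is the category of symmetric sequences of symmetric spectra.

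\begin{theorem}\label{MAIN}
Let $\O$ be any operad in $\Sp$. Let $f_1\colon N\to\bar N$ be a map of right $\O$-modules, and let $f_2\colon M\to\bar M$ be a cofibration between cofibrant left $\O$-modules for the projective positive $S$ stable model structure. Consider the map
\[
f_1\ppo f_2\colon\ (\bar N\co M)\bigvee_{N\co M}(N\co\bar M)\longrightarrow\bar N\co\bar M .
\]
\begin{enumerate}
\item[(a)] If $f_1$ is a monomorphism in $\Sym$, then so is $f_1\ppo f_2$.
\item[(b)] If $f_1$ is an $S$ cofibration in $\Sym$, then so is $f_1\ppo f_2$.
\item[(c)] If $f_1$ or $f_2$ is a stable equivalence, then so is $f_1\ppo f_2$.
\end{enumerate}
\end{theorem}

In \cite{Pe}, part (c) is stated for $f_1$ as in (a) or (b). We will not need that hypothesis. Parts (a) and (b) come from a direct computation in each simplicial degree, and (c) follows from (a) and the next result.

\begin{theorem}\label{INV}
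Let $N\to\bar N$ be a stable equivalence of right $\O$-modules and $M\to\bar M$ a stable equivalence of cofibrant left $\O$-modules. Then $N\co M\to\bar N\co\bar M$ is a stable equivalence.
\end{theorem}

To prove Theorem \ref{INV} we resolve $M$ by iterating the functor $\O\circ Q(-)$, where $Q$ is an explicit cofibrant replacement in $\Sym$. After applying $N\co(-)$, each term of the resolution is homotopy invariant in both $N$ and $M$, whatever $\O$ is. To see that the resolution computes $N\co M$ it suffices to contract it in each simplicial degree, where $M$ is a retract of a free module. The contractions in different degrees do not have to be compatible.

The proof in \cite{Pe} is quite different. It constructs a new model structure on $G$-spectra, shows that iterated pushout products of positive cofibrations are cofibrations in it, extends the filtrations of \cite{EM06}, \cite{Ha09} to $N\co(-)$, and combines these in a nested transfinite induction. Kuhn and Pereira \cite{KP} extend those arguments to modules over a commutative ring spectrum. Pavlov and Scholbach \cite{PS} obtain related results for spectra in general model categories, also by studying iterated pushout products. We use none of these results. Our input from stable homotopy theory consists of three basic facts from \cite{HSS}, listed in Section \ref{STABLE SEC}.

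The individual ideas in our proof have precedents. Degreewise freeness of cofibrations of simplicial algebras goes back to Quillen \cite[II.4]{Qu}. Rezk \cite{Re} used it to prove homotopy invariance results for modules and algebras over simplicial theories, and his is the closest earlier argument that we know. It concerns weak equivalences of simplicial sets; the functor $Q$ is what allows us to treat stable equivalences. Bar resolutions with a cofibrant replacement inserted at each stage are studied by Blumberg and Riehl \cite{BR}, following Radulescu-Banu. The free action in Proposition \ref{FREE} is Smith's original reason for positivity (cf.\ \cite[\S15]{MMSS}, \cite{Sh04}, \cite{EM06}).

\subsection{Consequences}

Our proofs use only the lifting property that defines cofibrations of left modules. They do not assume that the model structure named in Theorem \ref{MAIN} exists. Its existence, which is part of \cite[Thm.~1.4]{Pe} (see also \cite{Ha09}), can therefore be deduced afterwards.

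\begin{theorem}\label{MODEL}
For any operad $\O$ in $\Sp$, the projective positive $S$ stable model structure on $\Modl_{\O}$ exists. If a map of operads $\O\to\bar\O$ is a stable equivalence, then $\bar\O\co(-)$ is a left Quillen equivalence.
\end{theorem}

\subsection{Outline of the paper}

Section \ref{BASIC SEC} fixes notation and recalls standard facts. Section \ref{DEG SEC} proves parts (a) and (b) of Theorem \ref{MAIN}. Section \ref{INV SEC} constructs the resolution and proves Theorem \ref{INV}, part (c) of Theorem \ref{MAIN}, and Theorem \ref{MODEL}.

\section{Basic definitions and notation}\label{BASIC SEC}

\subsection{Spectra and symmetric sequences}

Let $\B$ be the category of families $X=(X_{m,r})_{m,r\geq0}$ of pointed simplicial sets with $\Sigma_m\times\Sigma_r$-actions. We regard $X$ as a functor on pairs of finite sets and bijections, and for $P\subset\underline m\sqcup\underline r$ we write $X_P=X_{P\cap\underline m,\,P\cap\underline r}$. The category $\B$ is closed symmetric monoidal, with
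\begin{equation}\label{TENSOR}
(X^1\otimes\dots\otimes X^n)_{m,r}=\bigvee_{\underline m\sqcup\underline r=P_1\sqcup\dots\sqcup P_n}X^1_{P_1}\wedge\dots\wedge X^n_{P_n}.
\end{equation}
By this formula, the pushout product of two monomorphisms with respect to $\otimes$ is a monomorphism.

The sphere spectrum $S$, placed in $r=0$, is a commutative monoid in $\B$, and $\Sym$ is its category of modules. Thus $Y\in\Sym$ consists of $\Sigma_r$-spectra $Y_{\bullet,r}$, and we identify $\Sp$ with the objects concentrated in $r=0$. We write $\wedge$ for $\otimes_S$. It is the usual tensor product of symmetric sequences of spectra:
\begin{equation}\label{SMASH}
(Y\wedge Z)_{\bullet,r}=\bigvee_{\underline r=P\sqcup P'}Y_{\bullet,P}\wedge Z_{\bullet,P'}.
\end{equation}

Call $X\in\B$ \emph{positive} if $X_{0,0}=*$, and let $\B_+$ be the full subcategory of positive objects. The functor $S\otimes(-)\colon\B_+\to\Sym$ has a right adjoint $U$, which forgets the $S$-action and replaces the $(0,0)$ entry by $*$.

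\subsection{$S$ cofibrations}

For a finite group $G$, the \emph{$S$ cofibrations} in $(\Sp)^G$ are the retracts of relative cell complexes on the maps
\begin{equation}\label{CELL}
S\otimes\big((G\times\Sigma_m)/H\cdot(\partial\Delta^k_+\to\Delta^k_+)\big),\qquad m,k\geq0,\quad H\leq G\times\Sigma_m .
\end{equation}
A map $f$ in $\Sym$ is an $S$ cofibration if each $f_{\bullet,r}$ is one for $G=\Sigma_r$. The \emph{positive} $S$ cofibrations in $\Sym$ are generated by the cells with $(m,r)\neq(0,0)$. These cells have the form $S\otimes g$ with $g$ a monomorphism in $\B_+$. A \emph{positive trivial fibration} is a map with the right lifting property against them.

Let $i\colon\bar S\to S$ be the inclusion of the subspectrum with $\bar S_0=*$ and $\bar S_m=S^m$ for $m\geq1$. The following criterion is well known (cf.\ \cite[\S5.2]{HSS}, \cite{Sch}, \cite[\S3.3]{Pe}). We recall its proof.

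\begin{lemma}\label{LATCH}
A map $f\colon A\to B$ in $(\Sp)^G$ is an $S$ cofibration if and only if $i\pp f$ is a monomorphism. In particular, the condition does not depend on the $G$-action.
\end{lemma}

\begin{proof}
The maps $f$ for which $i\pp f$ is a monomorphism are closed under pushouts, transfinite compositions and retracts. They include $S\otimes g$ for every monomorphism $g$, since $i\pp(S\otimes g)=i\mathbin{\square^{\otimes}}g$. Hence they include all $S$ cofibrations.

Conversely, suppose that $i\pp f$ is a monomorphism and that $p$ has the right lifting property against the maps (\ref{CELL}). By adjunction, each $p_m$ has the right lifting property against all monomorphisms of pointed $G\times\Sigma_m$-simplicial sets. We construct a lift of $f$ against $p$ by induction on $m$. The object $(\bar S\wedge B)_m$ depends only on the levels of $B$ below $m$, and its map to $B_m$ encodes the structure maps into level $m$. So extending a lift to level $m$ amounts to solving an equivariant lifting problem of $(i\pp f)_m$ against $p_m$, which is possible. By the small object argument, $f$ is an $S$ cofibration.
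\end{proof}

\subsection{Stable equivalences}\label{STABLE SEC}

We use the following facts about symmetric spectra.
\begin{enumerate}
\item[(S1)] A map $f$ is a stable equivalence if and only if $\Map(f,E)$ is a weak equivalence for every injective $\Omega$-spectrum $E$. For such $E$, the functor $\Map(-,E)$ sends monomorphisms to Kan fibrations \cite[\S3.1]{HSS}.
\item[(S2)] A $\pi_*$-isomorphism is a stable equivalence \cite[Thm.~3.1.11]{HSS}. This applies to any map that is a weak equivalence in all levels $m\geq1$.
\item[(S3)] Smashing with an $S$ cofibrant spectrum preserves stable equivalences \cite[Thm.~5.3.7, Lemma~5.3.10]{HSS}.
\end{enumerate}

The \emph{fat realization} of a semi-simplicial object $Z_\bullet$ (face maps only) is the coend $\|Z_\bullet\|=\int^{[p]}Z_p\wedge\Delta^p_+$ over the injective maps of $\Delta$. Applying $\Map(-,E)$ and using the corresponding facts for homotopy limits of Kan complexes, one obtains from (S1):
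\begin{enumerate}
\item[(S1a)] Wedges, homotopy orbits $EG_+\wedge_G(-)$ and fat realizations preserve stable equivalences.
\item[(S1b)] A pushout of a stable equivalence along a monomorphism is a stable equivalence. Monomorphisms that are stable equivalences are closed under pushouts and transfinite compositions.
\end{enumerate}
A map $f$ in $\Sym$ is a stable equivalence if each $f_{\bullet,r}$ is, so (S1a) and (S1b) also hold in $\Sym$.

\subsection{Operads and modules}

A \emph{collection} $K$ is a sequence of objects $K(n)\in\Sym$, $n\geq0$, with $\Sigma_n$-actions. It defines an endofunctor of $\Sym$,
\[
K\circ Y=\bigvee_{n\geq0}K(n)\wedge_{\Sigma_n}Y^{\wedge n}.
\]
A map of collections is a monomorphism, $S$ cofibration or stable equivalence if each of its terms is one in $\Sym$. A symmetric sequence of spectra is a collection whose terms lie in $\Sp\subset\Sym$. For these, the formula above is the usual composition product, and by Lemma \ref{LATCH} the two meanings of ``$S$ cofibration'' agree. In particular, the left modules over an operad in $\Sp$ are its algebras in $(\Sym,\wedge)$.

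\begin{notation}\label{CONV}
From now on $\O$ is any operad in $(\Sym,\wedge)$. We write $\Modl_\O$ for its category of algebras in $\Sym$, which we still call left modules, and $\Modr_\O$ for the category of collections with a right $\O$-action. As usual, $N\co M$ is the coequalizer of $N\circ\O\circ M\rightrightarrows N\circ M$. We prove Theorems \ref{MAIN} and \ref{INV} in this generality, which requires no extra work and is used in Section \ref{MODEL SEC}.
\end{notation}

The functor $F=\O\circ(S\otimes-)\colon\B_+\to\Modl_\O$ is left adjoint to $U$. Since $N\co(\O\circ Y)\cong N\circ Y$, we have, naturally in $N$ and $X$,
\begin{equation}\label{ONFREE}
N\co FX\cong\bigvee_{n\geq0}N(n)\otimes_{\Sigma_n}X^{\otimes n}.
\end{equation}

A \emph{cofibration} in $\Modl_\O$ is a map with the left lifting property against the module maps that are underlying positive trivial fibrations. By the small object argument, the cofibrations are the retracts of relative cell complexes on the maps $Fg$, where $S\otimes g$ runs through the positive cells.

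\section{Degreewise structure of cofibrations}\label{DEG SEC}

\subsection{Cell complexes are degreewise free}

The word \emph{degree} will always refer to the simplicial degree. For $X\in\B$, let $X^{[k]}$ be the family of pointed sets of $k$-simplices. The constructions $\otimes$, $\wedge$, $\circ$, $\co$, $F$ and $U$ also make sense for pointed sets, with $S^{[k]}$ and $\O^{[k]}$ in place of $S$ and $\O$. The functor $(-)^{[k]}$ commutes with all of them, because it preserves smash products and colimits of pointed simplicial sets. It also preserves colimits of left modules, since these are underlying reflexive coequalizers of free modules on underlying colimits. When working ``in degree $k$'' we omit the superscripts.

\begin{lemma}\label{DEGFREE}
Every cofibration between cofibrant objects of $\Modl_\O$ is a retract of a map which, in each degree, is isomorphic to an inclusion $FX\to F(X\vee W)$ with $X$ and $W$ positive.
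\end{lemma}

\begin{proof}
An injection of pointed sets with a group action has an invariant complement. So in a fixed degree a monomorphism $g$ in $\B_+$ has the form $V\to V\vee W$, and a pushout of $Fg$ has the form $A\to A\amalg FW$. Since $F$ preserves coproducts, every relative cell complex has this form in each degree. The claim therefore holds for a relative cell complex whose source is a cell complex.

Any cofibration $f\colon M\to\bar M$ with $M$ cofibrant is a retract of such a map. Indeed, choose a cell complex $A$ and maps $M\xrightarrow{a}A\xrightarrow{b}M$ with $ba=\id$. Factor $fb$ as a relative cell complex $c\colon A\to B$ followed by a positive trivial fibration $p$. The lifting property gives $l\colon\bar M\to B$ with $lf=ca$ and $pl=\id$, so $f$ is a retract of $c$.
\end{proof}

\subsection{Monomorphisms and $S$ cofibrations}

\begin{proof}[Proof of Theorem \ref{MAIN}(a)]
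Monomorphisms are closed under retracts and are detected degreewise. By Lemma \ref{DEGFREE} we may fix a degree and assume that $f_2$ is $FX\to F(X\vee W)$. Taking complements, write $(X\vee W)^{\otimes n}=X^{\otimes n}\vee D_n$, equivariantly for $\Sigma_n$. By (\ref{ONFREE}),
\[
N\co F(X\vee W)\cong(N\co FX)\vee R(N),\qquad R(N)=\bigvee_{n\geq0}N(n)\otimes_{\Sigma_n}D_n,
\]
naturally in $N$. Hence $f_1\ppo f_2$ is the wedge of the identity of $\bar N\co FX$ with $R(f_1)$. The map $R(f_1)$ is injective, because smash products, wedges and passage to orbits preserve injections of pointed sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(b)]
For a spectrum $Z$, the collection $Z\wedge N$ with terms $Z\wedge N(n)$ is a right module, and $Z\wedge(N\co M)\cong(Z\wedge N)\co M$. Colimits of right modules are underlying, and $(-)\co M$ preserves them. Hence $i\pp f_1$ is a map of right modules, and
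\[
i\pp(f_1\ppo f_2)\cong(i\pp f_1)\ppo f_2 .
\]
By Lemma \ref{LATCH}, $i\pp f_1$ is a monomorphism. By (a), so is the displayed map. Applying Lemma \ref{LATCH} again finishes the proof.
\end{proof}

\section{Homotopy invariance of operadic constructions}\label{INV SEC}

\subsection{Free modules}

\begin{definition}
An object $Y\in\Sym$ is \emph{degreewise $S$-free} if in each degree it is isomorphic to $S\otimes X$ for some positive $X$.
\end{definition}

Let $T=S\otimes U(-)$ be the comonad on $\Sym$ given by the adjunction $S\otimes(-)\dashv U$. It defines a simplicial object $[p]\mapsto T^{p+1}Y$ augmented over $Y$. Let $QY$ be its diagonal and $q\colon QY\to Y$ the augmentation. Thus
\begin{equation}\label{QDEG}
(QY)^{[k]}=T^{k+1}\big(Y^{[k]}\big),
\end{equation}
and in degree $k$ the map $q$ is the iterated counit.

\begin{lemma}\label{QLEM}
For every $Y\in\Sym$, the object $QY$ is degreewise $S$-free, the map $q$ is a stable equivalence, and $Uq$ has a section in each degree.
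\end{lemma}

\begin{proof}
The first claim is clear from (\ref{QDEG}). The unit $U\to UT$ of the adjunction gives $UT^{\bullet+1}Y\to UY$ an extra degeneracy. So $q_{m,r}$ is a weak equivalence for $(m,r)\neq(0,0)$, and (S2) gives the second claim. In degree $k$, the composite of units $UY\to UTY\to\dots\to UT^{k+1}Y$ is a section of $Uq$.
\end{proof}

\begin{proposition}\label{FREE}
Let $K\to\bar K$ be a stable equivalence of collections and $Y\to\bar Y$ a stable equivalence of degreewise $S$-free objects. Then $K\circ Y\to\bar K\circ\bar Y$ is a stable equivalence.
\end{proposition}

\begin{proof}
In each degree the map $\bar S\wedge Y\to Y$ has the form $\bar S\otimes X\to S\otimes X$, so it is injective. By Lemma \ref{LATCH}, every spectrum $Y_{\bullet,r}$ is $S$ cofibrant. By (S3) and (\ref{SMASH}), smashing with a degreewise $S$-free object therefore preserves stable equivalences in $\Sym$.

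It follows that $Z\wedge Y\to Z\wedge\bar Y$ is a stable equivalence for every $Z\in\Sym$, since $q$ identifies this map up to stable equivalence with $QZ\wedge Y\to QZ\wedge\bar Y$. Changing one factor at a time, we conclude that
\begin{equation}\label{POWER}
K(n)\wedge Y^{\wedge n}\longrightarrow\bar K(n)\wedge\bar Y^{\wedge n}
\end{equation}
is a stable equivalence.

Next, $\Sigma_n$ acts freely on the non-base simplices of both sides. Indeed, in each degree the source is $K(n)\otimes X^{\otimes n}$ with $X$ positive. By (\ref{TENSOR}), a non-base element lies in the summand of a unique decomposition $\underline m\sqcup\underline r=P_0\sqcup P_1\sqcup\dots\sqcup P_n$, and $P_1,\dots,P_n$ are nonempty by positivity. These $n$ sets are then distinct, so every nontrivial permutation moves the summand. The same holds for the target.

On both sides of (\ref{POWER}), the map from homotopy orbits to orbits is thus a level equivalence. Now (S1a) finishes the proof.
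\end{proof}

\begin{remark}
We use only that $\Sigma_n$ acts freely on simplices. We do not claim that $Y^{\wedge n}$ is projectively cofibrant as a $\Sigma_n$-object, which is false in general (see the corrigendum to \cite{Ha09}).
\end{remark}

\subsection{The resolution}

Define an endofunctor $C$ of $\Modl_\O$ and a natural map $\varepsilon$ of left modules by
\[
CM=\O\circ QM,\qquad\varepsilon\colon\O\circ QM\xrightarrow{\O\circ q}\O\circ M\longrightarrow M .
\]
For $N\in\Modr_\O$ and $M\in\Modl_\O$, set
\[
Z_p(N,M)=N\co C^{p+1}M\quad(p\geq-1),\qquad d_j=N\co\big(C^j\varepsilon C^{p-j}\big)\quad(0\leq j\leq p).
\]
The naturality of $\varepsilon$ gives $d_jd_l=d_{l-1}d_j$ for $j<l$. So $Z_\bullet(N,M)$ is a semi-simplicial object of $\Sym$, augmented over $Z_{-1}=N\co M$. We use no degeneracies, so $C$ does not have to be a comonad.

\begin{proposition}\label{RES}
If $M$ is cofibrant, then $\|Z_\bullet(N,M)\|\to N\co M$ is a weak equivalence of simplicial sets in every entry $(m,r)$.
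\end{proposition}

\begin{proof}
Fix a degree $k$. By (\ref{QDEG}), $(CM)^{[k]}$ depends only on $M^{[k]}$. More precisely, in degree $k$ the functor $C$ is the endofunctor $\O\circ T^{k+1}(-)$ of the category of left $\O^{[k]}$-modules, and $\varepsilon$ is a natural transformation from it to the identity. We work in that category.

We claim that $\varepsilon\colon CM\to M$ has a section $s$ which is a map of left modules. By Lemma \ref{DEGFREE}, $M$ is a retract of some $FX$, so by naturality we may assume $M=FX$. The map $U\varepsilon$ has a section, namely the section of $Uq$ from Lemma \ref{QLEM} followed by the map induced by the unit of $\O$. Hence the inclusion of generators $X\to UFX$ lifts to $UCFX$. The adjoint of this lift is the required $s$.

Put $h=N\co C^{p+1}(s)\colon Z_p\to Z_{p+1}$ for $p\geq-1$. From $\varepsilon s=\id$ and the naturality of $\varepsilon$ we get
\[
d_{p+1}h=\id,\qquad d_jh=hd_j\quad(0\leq j\leq p).
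\]
Thus, in each entry $(m,r)$, the map $h$ is an extra degeneracy for an augmented semi-simplicial pointed set. The fat realization of the latter is therefore weakly equivalent, via the augmentation, to the discrete set $(Z_{-1})^{[k]}_{m,r}$. Explicitly, in barycentric coordinates, the homotopy
\[
(z;t_0,\dots,t_p)\longmapsto\big(hz;(1-u)t_0,\dots,(1-u)t_p,u\big),\qquad0\leq u\leq1,
\]
deforms the identity to the composite of the augmentation with its section $h\colon Z_{-1}\to Z_0$.

Now let $k$ vary. The augmentations $\|(Z_\bullet)^{[k]}_{m,r}\|\to(Z_{-1})^{[k]}_{m,r}$ form a map of bisimplicial sets, which is a weak equivalence for each fixed $k$. Its diagonal is $\|Z_\bullet\|_{m,r}\to(Z_{-1})_{m,r}$, and this is a weak equivalence by the realization lemma \cite[IV.1.7]{GJ}.
\end{proof}

\subsection{Proofs of Theorems \ref{INV} and \ref{MAIN}(c)}

\begin{proof}[Proof of Theorem \ref{INV}]
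By Lemma \ref{QLEM} and two-out-of-three, $Q$ sends stable equivalences to stable equivalences of degreewise $S$-free objects. By Proposition \ref{FREE}, $C$ therefore preserves all stable equivalences of left modules. For $p\geq0$ we have
\[
Z_p(N,M)\cong N\circ QC^pM,
\]
so Proposition \ref{FREE} also shows that $Z_p(N,M)\to Z_p(\bar N,\bar M)$ is a stable equivalence. By (S1a), so is the map of fat realizations, and Proposition \ref{RES} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(c)]
Let $P$ be the source of $f_1\ppo f_2$, that is, the pushout of $f_1\co M$ and $N\co f_2$. The latter map is a monomorphism, by (a) applied to $*\to N$.

If $f_1$ is a stable equivalence, then so are $f_1\co M$ and $f_1\co\bar M$, by Theorem \ref{INV}. By (S1b), so is $N\co\bar M\to P$. If $f_2$ is a stable equivalence, then so are $N\co f_2$ and $\bar N\co f_2$, and by (S1b) so is $\bar N\co M\to P$. In both cases two-out-of-three shows that $P\to\bar N\co\bar M$ is a stable equivalence.
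\end{proof}

\subsection{Proof of Theorem \ref{MODEL}}\label{MODEL SEC}

The positive $S$ cofibrations and the stable equivalences form a combinatorial model structure on $\Sym$. For $r=0$ this is the positive structure of \cite{Sh04}. For $r\geq1$ it is, by Lemma \ref{LATCH}, the injective structure on $(\Sp)^{\Sigma_r}$ over the $S$ stable structure of \cite{Sh04}, which exists by \cite[Prop.~A.2.8.2]{Lu}.

We also use a formal fact (\cite[\S1]{BM}, \cite[Ch.~4]{Fr}). For an algebra $A$ over an operad $\O$ in a cocomplete closed symmetric monoidal category, there is an \emph{enveloping operad} $\O_A$, with $\O_A(0)=A$, whose algebras are the $\O$-algebras under $A$.

\begin{proof}[Proof of Theorem \ref{MODEL}]
Let $j\colon X\to Y$ be a positive trivial cofibration in $\Sym$, and let $A\to B$ be a pushout of $\O\circ j$ in $\Modl_\O$, with $A$ arbitrary. By the transfer lemma \cite[Lemma~2.3]{SS}, the model structure exists if all transfinite compositions of such maps are stable equivalences. Filtered colimits of left modules are underlying, so by (S1b) it suffices to show that $A\to B$ is a monomorphism and a stable equivalence.

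Let $\P$ be the operad in $\Sym$ with $\P(0)=X$, $\P(1)=S$ and $\P(n)=*$ otherwise. Its algebras are the objects of $\Sym$ under $X$, and $X$ is the initial one. Hence $j$ is a cofibration and a stable equivalence between cofibrant $\P$-algebras.

The attaching map $X\to A$ defines a map of operads $\P\to\O_A$. Restriction along it sends $A\to A'$ to $X\to A\to A'$. Its left adjoint $\O_A\circ_\P(-)$ therefore sends an object $X'$ under $X$ to $A\amalg_{\O\circ X}(\O\circ X')$. In particular, $A\to B$ is $\O_A\circ_\P j$. This map is a monomorphism and a stable equivalence by Theorem \ref{MAIN}(a) and Theorem \ref{INV}, applied to $\P$ as in Notation \ref{CONV}.

Finally, restriction along $\O\to\bar\O$ preserves and reflects fibrations and weak equivalences. For cofibrant $M$, the unit $M\cong\O\co M\to\bar\O\co M$ is a stable equivalence by Theorem \ref{INV}. The adjunction is thus a Quillen equivalence.
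\end{proof}

\end{document}
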